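\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\spec}{spec}

\title[Local mass and logarithmic ladders: short proofs]
{Local mass and logarithmic spectral ladders for damped waves: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

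\begin{document}

\begin{abstract}
We give short, self-contained proofs of Shin's two main theorems on damped
waves on $\T\times Y$ with bounded measurable damping $a(x)\ge0$. The first
makes slowly varying resolvent bounds equivalent to lower bounds on the
local averages of $a$. We derive it from one energy identity, a Poincar\'e
inequality and a tent function. The second finds a ladder of simple
eigenvalues for the cusp $a(x)=(\log(e/|x|))^{-A}$ and its measurable
perturbations, and with it the sharp decay scale $\exp[-t^{1/(A+1)}]$. We
derive it from the norm convergence of the rescaled resolvent of the wave
generator at a single point. Nazarov's inequality, Liouville--Green
asymptotics, complex symmetry and Gohberg--Sigal theory are not needed.
\end{abstract}

\maketitle

\section{Introduction}

When a geodesic escapes the damping, the decay of waves depends on how much
damping lies close to it. If the coefficient is only measurable, one must
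first decide how to measure that amount. Since the generator is not normal,
one may then ask whether the resulting growth of the resolvent comes from
eigenvalues.

Shin \cite{Shin} settled both questions in a product geometry, with a
damping that depends on one periodic variable. The right measure is
\[
 \Theta_a(r)=\inf_{x\in\T}\frac1{2r}\int_{x-r}^{x+r}a,\qquad 0<r\le\pi .
\]
The first main theorem of that paper, \cite[Theorem~B]{Shin}, contains the
equivalence
\[
 \Theta_a(r)\gtrsim(\log(1/r))^{-A}\ \ (r\downarrow0)
 \quad\Longleftrightarrow\quad
 \|(is-\cA)^{-1}\|\lesssim(\log|s|)^A\ \ (|s|\to\infty),
\]
where $\cA$ is the wave generator. The second, \cite[Theorem~E]{Shin},
produces eigenvalues at distance $\asymp(\log s)^{-A}$ from the imaginary
axis when $a$ has a logarithmic cusp. For such a profile Kleinhenz
\cite{Kleinhenz} had proved the decay bound $\exp(-ct^{1/(A+1)})$, and these
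eigenvalues show that the exponent is optimal.

This paper reproves both theorems at full strength by shorter arguments.
The theorems are Shin's, and no result of \cite{Shin} is assumed.

\subsection{Setting}

Let $\T=\R/2\pi\mathbb Z$ and $X=\T\times Y$, where $Y$ is a closed
connected Riemannian manifold of positive dimension. Fix
$0\le a\in L^\infty(\T)$. The equation
$\partial_t^2u-\Delta_Xu+a(x)\partial_tu=0$ has generator
\[
 \cA([u],v)=([v],\Delta_Xu-av),\qquad
 \mathcal D(\cA)=(H^2(X)/\C)\times H^1(X),
\]
on the space $\cH=(H^1(X)/\C)\times L^2(X)$ with squared norm
$\|\nabla u\|^2+\|v\|^2$. Put
\[
 P_X(is)=-\Delta_X-s^2+isa,\qquad Q_s=-\partial_x^2+isa,
\]
acting in $L^2(X)$ and $L^2(\T)$ with domains $H^2(X)$ and $H^2(\T)$.

Let $(\phi_j)_{j\ge0}$ be an orthonormal basis of $L^2(Y)$ with
$-\Delta_Y\phi_j=s_j^2\phi_j$ and $0=s_0<s_1\le s_2\le\cdots$, and let
$\Sigma_Y=\{s_j:j\ge1\}$. Expansion in this basis splits $\cA$ into an
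orthogonal sum of blocks $\cA_j$. For $j\ge1$,
\[
 \cA_j(u,v)=(v,\,u''-s_j^2u-av)
\]
acts in $H^1(\T)\times L^2(\T)$, with domain $H^2(\T)\times H^1(\T)$.

\begin{definition}[Gauges and sampling sets]
A gauge is \emph{critical} if $L(S)=\Lambda(\log(eS))$, where
$\Lambda:[1,\infty)\to[1,\infty)$ is nondecreasing, unbounded, and satisfies
$\Lambda(2u)\le C\Lambda(u)$ for large $u$. A subset of $(0,\infty)$ is
\emph{dyadically syndetic} if it meets $[2^k,2^{k+1})$ for all large $k$.
\end{definition}

\subsection{The inverse theorem}

Below, a bound on an inverse includes the assertion that it exists.

\begin{thmx}[Local mass and resolvent growth; {\cite[Theorem~B]{Shin}}]
\label{thm:mass}
For a critical gauge $L$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Theta_a(r)\gtrsim L(1/r)^{-1}$ for all small $r$;
\item $\|P_X(is)^{-1}\|\lesssim|s|^{-1}L(|s|)$ for all large $|s|$;
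\item $\|Q_s^{-1}\|\lesssim s^{-1}L(s)$ for all $s$ in some dyadically
syndetic set $\cS\subset\Sigma_Y$;
\item $\|(is-\cA)^{-1}\|\lesssim L(|s|)$ for all large $|s|$.
\end{enumerate}
If they hold and also $\Theta_a(r)\lesssim L(1/r)^{-1}$ for small $r$, then
for all large $j$
\begin{equation}\label{eq:saturation}
 \|P_X(is_j)^{-1}\|\asymp s_j^{-1}L(s_j),\qquad
 \|(is_j-\cA)^{-1}\|\asymp L(s_j).
\end{equation}
\end{thmx}

\subsection{Eigenvalues at the logarithmic cusp}

Let $H=-\partial_y^2+\log|y|$ be the self-adjoint operator in $L^2(\R)$
defined by its quadratic form. Let
\[
 \cL=-\partial_y^2+i\log|y|,\qquad
 \mathcal D(\cL)=\{u\in L^2(\R):-u''+i\log|y|\,u\in L^2(\R)\},
\]
with derivatives taken in $\mathcal D'(\R)$.

\begin{thmx}[The model spectrum; part of {\cite[Theorem~D]{Shin}}]
\label{thm:model}
The operators $H$ and $\cL$ have compact resolvent. The eigenvalues
$E_0<E_1<\cdots$ of $H$ are simple. They are alternately Neumann and
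Dirichlet eigenvalues on the half-line, starting with Neumann. The spectrum
of $\cL$ consists of the algebraically simple eigenvalues
\[
 \nu_n=\frac\pi4+iE_n,\qquad n\ge0 .
\]
\end{thmx}

One hypothesis will cover the exact cusp and its perturbations. We
represent $\T$ by $(-\pi,\pi]$.

\begin{definition}[Logarithmic cusps]\label{def:cusp}
The damping $a$ has a \emph{logarithmic cusp of order $A>0$} if, almost
everywhere on $\T$, $a>0$ and
\begin{equation}\label{eq:cusp}
 a(x)^{-1/A}=\log(e/|x|)+\eta(x),
\end{equation}
where $\eta$ is bounded and $\eta(x)\to0$ as $x\to0$.
\end{definition}

Every damping allowed in \cite[Theorem~E(a)--(c)]{Shin} is of this kind.
Indeed, those dampings are bounded below outside each neighborhood of $0$,
and near $0$ they equal $\lambda^{-A}(1+w)$ with $\lambda=\log(e/|x|)$ and
$w=O(\lambda^{-1-\sigma})$ for some $\sigma>0$. Hence
$\eta=\lambda((1+w)^{-1/A}-1)=O(\lambda^{-\sigma})$ near $0$. Away from $0$,
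both $a^{-1/A}$ and $\lambda$ are bounded.

For $s_j>1/A$, define $R_j\in(0,1)$ and $\ell_j$ by
\begin{equation}\label{eq:scale}
 As_jR_j^2=\ell_j^{A+1},\qquad \ell_j=\log(e/R_j).
\end{equation}
This says $\log(As_j)=2(\ell_j-1)+(A+1)\log\ell_j$, so
$\ell_j\sim\frac12\log s_j$ and $R_j\to0$.

\begin{thmx}[The ladder and sharp decay; {\cite[Theorem~E]{Shin}}]
\label{thm:ladder}
Let $a$ have a logarithmic cusp of order $A$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Let $B\subset\C$ be a closed rectangle with no $\nu_n$ on its
boundary. For large $j$, the spectrum of $\cA_j$ in
\[
 \mathcal W_j(B)=\Bigl\{is_j-\tfrac12\ell_j^{-A}
   +\tfrac{iA}2\ell_j^{-A-1}\beta:\ \beta\in B\Bigr\}
\]
is made up of one algebraically simple eigenvalue $z_j^{(n)}$ for each
$\nu_n\in B$, and
\begin{equation}\label{eq:ladder}
 z_j^{(n)}=is_j-\tfrac12\ell_j^{-A}+\tfrac{iA}2\nu_n\ell_j^{-A-1}
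   +o(\ell_j^{-A-1}).
\end{equation}
Thus, up to $o(\ell_j^{-A-1})$, the depth $-\Re z_j^{(n)}$ is
$\frac12\ell_j^{-A}+\frac A2E_n\ell_j^{-A-1}$ and the shift
$\Im z_j^{(n)}-s_j$ is $\frac{A\pi}8\ell_j^{-A-1}$.
\item The algebraic multiplicity of an eigenvalue of $\cA$ is the sum of
its algebraic multiplicities in the blocks. Moreover
$i\R\subset\rho(\cA)$, and
\[
 ce^{-Ct^{1/(A+1)}}\le\|e^{t\cA}\cA^{-1}\|\le Ce^{-ct^{1/(A+1)}},
 \qquad t\ge1 .
\]
\end{enumerate}
\end{thmx}

\subsection{Scope}

Definition~\ref{def:cusp} is slightly weaker than Shin's hypothesis, since
it only requires $w=o(\lambda^{-1})$. The sampling in
Theorem~\ref{thm:mass}(iii) can also be made much sparser
(Remark~\ref{rem:sparse}). We do not treat the companion results of
\cite{Shin} on the exponential endpoint, prescribed profiles, power gauges
and other geometries. Nor do we need the formulas given there for the
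eigenfunctions of $\cL$.

\subsection{Comparison with earlier work}

To our knowledge, the proofs in \cite{Shin} are the only earlier ones. The
direct half of Theorem~\ref{thm:mass} is obtained there block by block,
from a weighted Poincar\'e inequality and Nazarov's Tur\'an inequality, and
is then lifted to $\cA$ by duality. The inverse half uses a quasimode built
from an ODE solution. We keep Shin's Poincar\'e inequality
\cite[Lemma~3.1]{Shin} and observe that, at the wavelength $r\asymp1/|s|$,
it suffices by itself and applies directly to $\cA$. The quasimode is
replaced by the usual Cauchy--Schwarz inequality for sectorial forms
\cite[Ch.~VI]{Kato}.

On the spectral side we take from \cite{Shin} the scale \eqref{eq:scale},
the model $\cL$, the observation that rotation adds a constant to the
logarithm, the use of convexity and a logarithmic tail bound to confine the
rescaled problem, and the final passage to decay. Three long steps of that
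paper are removed. These are the Liouville--Green analysis of $\cL$ in
complex sectors, the case analysis of multiplicities by bilinear overlaps,
and the Gohberg--Sigal transfer through the quadratic pencil.

Our treatment of $\cL$ is the dilation argument of Aguilar--Combes and
Balslev--Combes \cite{AC,BC}, in the setting of forms as in \cite{Simon}.
Generalized norm resolvent convergence was proved by compactness for
truncated complex potentials by B\"ogli--Siegl--Tretter \cite{BST}.
Semor\'adov\'a--Siegl \cite{SS} combine this type of convergence with
rescaling in the strong coupling limit; see also \cite{ABM} for smooth
imaginary potentials. We apply the same principle to the wave generator.

\subsection{Plan of the proofs}

Part~\ref{part:mass} proves two inequalities with absolute constants,
\[
 \|(is-\cA)^{-1}\|\le\max\Bigl\{2,\frac{15}{\Theta_a(1/(9|s|))}\Bigr\},
 \qquad
 \|Q_s^{-1}\|\ge\frac1{5(r^{-2}+s\Theta_a(r))},
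\]
and reads Theorem~\ref{thm:mass} off them. Part~\ref{part:ladder} begins by
writing the resolvent of $\cA_j$ as a $2\times2$ matrix that involves only
one scalar inverse. After Theorem~\ref{thm:model} is proved, it remains to
show that this inverse converges at one point. We take that point on the
circle $|z|=s_j$, where the scalar potential is a complex multiple of a
real function.

\part{Local mass}\label{part:mass}

\section{Preliminaries and standard inputs}

\subsection{Conventions}

Inner products are linear in the first argument. Constants $c,C>0$ may
depend on $a$, $L$ and $Y$. Doubling gives $\Lambda(u)=O(u^p)$ for some $p$,
and $\log(eS^k)\le k\log(eS)$ for $k\ge1$. Hence, for each fixed $k\ge1$,
\begin{equation}\label{eq:gauge}
 L(S)=o(S),\qquad L(S^k)\lesssim L(S)\qquad(S\to\infty).
\end{equation}
A dyadically syndetic set meets $[S,4S]$ for all large $S$. The set
$\Sigma_Y$ is dyadically syndetic, by Weyl's law
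$\#\{j:s_j\le S\}\sim c_YS^{\dim Y}$.

\subsection{External results}

Besides textbook Hilbert space theory, we use three results, all of them in
Part~\ref{part:ladder}.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item\label{F:proj} Two bounded projections at distance less than $1$ have
the same rank \cite[Ch.~I, \S4.6]{Kato}.
\item\label{F:fred} If $C(\theta)$ is a holomorphic family of compact
operators on a Hilbert space, defined on a connected open subset of $\C$,
then $I+C(\theta)$ fails to be invertible either for all $\theta$ or only
on a discrete set \cite[Theorem~VI.14]{RS}.
\item\label{F:BD} Let $Z$ generate a bounded $C_0$-semigroup, with
$i\R\subset\rho(Z)$. Put $M(S)=\sup_{|s|\le S}\|(is-Z)^{-1}\|$ and
\[
 M_{\log}(S)=M(S)\bigl(\log(1+M(S))+\log(1+S)\bigr).
\]
Then $\|e^{tZ}Z^{-1}\|\le C/M_{\log}^{-1}(t/C)$ for large $t$
\cite[Theorem~1.5]{BD}.
\end{enumerate}
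As in \cite{Shin}, the last one serves only to convert the resolvent bound
into the upper decay bound.

\subsection{The generator and its scalar reductions}

The operator $\cA$ is a bounded dissipative perturbation of the undamped
generator, which is skew-adjoint with compact resolvent. So $\cA$ has
compact resolvent and generates a contraction semigroup, and
\begin{equation}\label{eq:diss}
 \Re\langle\cA U,U\rangle=-\int_Xa|v|^2,\qquad U=([u],v).
\end{equation}
The operators $P_X(is)$ and $Q_s$ also have compact resolvent. Thus each of
$is-\cA$, $P_X(is)$ and $Q_s$ is invertible as soon as it is injective.

\begin{lemma}[Restriction]\label{lem:restrict}
If $s\ne0$ and $is\in\rho(\cA)$, then
$\|P_X(is)^{-1}\|\le|s|^{-1}\|(is-\cA)^{-1}\|$. If $s\in\Sigma_Y$ and
$P_X(is)$ is invertible, then $\|Q_s^{-1}\|\le\|P_X(is)^{-1}\|$.
\end{lemma}

\begin{proof}
For $u\in H^2(X)$, the vector $U=([u],isu)$ satisfies $\|U\|\ge|s|\|u\|$ and
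$(is-\cA)U=(0,P_X(is)u)$. For $v\in H^2(\T)$ we have
$P_X(is_j)(v\otimes\phi_j)=(Q_{s_j}v)\otimes\phi_j$.
\end{proof}

\section{Two resolvent inequalities}

\begin{lemma}[Weighted Poincar\'e inequality]\label{lem:poincare}
If $0<r\le1$ and $\Theta_a(r)>0$, then
\[
 \|v\|^2\le\frac2{\Theta_a(r)}\int_Xa|v|^2+4r^2\|\nabla v\|^2,
 \qquad v\in H^1(X).
\]
\end{lemma}

\begin{proof}
By Fubini's theorem it suffices to work on $\T$. For $x'\in I=(x-r,x+r)$ we
have $|v(x)|^2\le2|v(x')|^2+2r\int_I|v'|^2$. Average over $x'\in I$ with the
weight $a$, whose integral is at least $2r\Theta_a(r)$:
\[
 |v(x)|^2\le\frac1{r\Theta_a(r)}\int_{x-r}^{x+r}a|v|^2
   +2r\int_{x-r}^{x+r}|v'|^2 .
\]
Now integrate in $x$.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
Let $|s|\ge1$, $r=1/(9|s|)$, and suppose $\Theta_a(r)>0$. Then
$\|(is-\cA)^{-1}\|\le\max\{2,15/\Theta_a(r)\}$.
\end{proposition}

\begin{proof}
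Let $U=([u],v)\in\mathcal D(\cA)$ be a unit vector, and let
$(is-\cA)U=([f],g)$ have norm $\eps\le\frac12$. We must show that
$\eps\ge\Theta_a(r)/15$. The equations are
\[
 is\nabla u-\nabla v=\nabla f,\qquad isv-\Delta_Xu+av=g .
\]
Integration by parts gives
\[
 \int_Xa|v|^2+is\bigl(\|\nabla u\|^2-\|v\|^2\bigr)
 =\langle\nabla f,\nabla u\rangle+\langle v,g\rangle ,
\]
and the right side has modulus at most $\eps$. The real part yields
$\int a|v|^2\le\eps$. The imaginary part yields $1-2\|v\|^2\le\frac12$, that
is, $\|v\|^2\ge\frac14$. By the first equation,
$\|\nabla v\|\le|s|+\eps\le\frac32|s|$. Lemma~\ref{lem:poincare} now gives
$\frac14\le2\eps/\Theta_a(r)+\frac19$, so
$\eps\ge\frac5{72}\Theta_a(r)\ge\frac1{15}\Theta_a(r)$.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
If $s>0$ and $Q_s$ is invertible, then
\[
 1\le5\|Q_s^{-1}\|\bigl(r^{-2}+s\Theta_a(r)\bigr),\qquad 0<r\le1 .
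\]
\end{proposition}

\begin{proof}
Put $h[u]=\|u'\|^2+s\int_\T a|u|^2$. Given $0\ne\varphi\in H^1(\T)$, let
$u=Q_s^{-1}\varphi$. The two terms of $h[u]$ are the real and imaginary
parts of $\langle Q_su,u\rangle=\langle\varphi,u\rangle$, so
$h[u]\le\sqrt2\,\|Q_s^{-1}\|\|\varphi\|^2$. By the Cauchy--Schwarz
inequality,
\[
 \|\varphi\|^4
 =\Bigl|\langle u',\varphi'\rangle+is\int_\T au\bar\varphi\Bigr|^2
 \le h[u]\,h[\varphi].
\]
Therefore $\|\varphi\|^2\le\sqrt2\,\|Q_s^{-1}\|\,h[\varphi]$. Take the tent
function $\varphi(x)=(1-|x-x_0|/r)_+$, for which
\[
 \|\varphi\|^2=\frac{2r}3,\qquad
 h[\varphi]\le\frac2r+s\int_{x_0-r}^{x_0+r}a .
\]
Divide by $2r$, take the infimum over $x_0$, and use $3\sqrt2<5$.
\end{proof}

\section{The equivalence: proof of Theorem \ref{thm:mass}}

\emph{(i)$\Rightarrow$(iv).} Proposition~\ref{prop:upper} and
\eqref{eq:gauge} give $\|(is-\cA)^{-1}\|\lesssim L(9|s|)\lesssim L(|s|)$ for
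large $|s|$.

\emph{(iv)$\Rightarrow$(ii)$\Rightarrow$(iii).} Apply
Lemma~\ref{lem:restrict}, and let $\cS$ consist of all large elements of
$\Sigma_Y$.

\emph{(iii)$\Rightarrow$(i).} Proposition~\ref{prop:lower} implies
\begin{equation}\label{eq:test}
 1\le5s\|Q_s^{-1}\|\,\bigl(r+\Theta_a(r)\bigr)\qquad\text{if }s\ge r^{-3}.
\end{equation}
For small $r$ choose $s\in\cS\cap[r^{-3},r^{-4}]$. By (iii) and
\eqref{eq:gauge}, $s\|Q_s^{-1}\|\lesssim L(1/r)$. Hence
$1\le CL(1/r)(r+\Theta_a(r))$. Since $rL(1/r)\to0$, this is (i).

\emph{Saturation.} The upper bounds in \eqref{eq:saturation} are (ii) and
(iv). For the lower bounds take $r=s_j^{-1/3}$. The extra hypothesis and
\eqref{eq:gauge} give
$r+\Theta_a(r)\lesssim L(1/r)^{-1}\lesssim L(s_j)^{-1}$. So
$\|Q_{s_j}^{-1}\|\gtrsim s_j^{-1}L(s_j)$ by \eqref{eq:test}, and
Lemma~\ref{lem:restrict} finishes the proof. \qed

\begin{remark}[Sparser sampling]\label{rem:sparse}
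The implication (iii)$\Rightarrow$(i) holds for any $\cS\subset(0,\infty)$
that meets $[S,S^k]$ for a fixed $k$ and all large $S$: choose
$s\in\cS\cap[r^{-3},r^{-3k}]$ above. For example, $\cS=\{2^{2^m}:m\ge1\}$
suffices.
\end{remark}

\part{The spectral ladder}\label{part:ladder}

\section{From one scalar inverse to the spectrum of a block}

Let $P_j(z)=-\partial_x^2+s_j^2+z^2+za$, with domain $H^2(\T)$. The next
proposition locates and counts eigenvalues of $\cA_j$ from the inverse of
$P_j$ at one point.

\begin{proposition}[One-point transfer]\label{prop:transfer}
Let $T$ be an operator in $L^2(\R)$ with compact inverse $G$ and
algebraically simple eigenvalues. Let $\zeta_j\in\C$ and $\delta_j>0$
satisfy $\zeta_j/s_j\to i$ and $\delta_j\to0$. Suppose that, for some
isometries $U_j:L^2(\T)\to L^2(\R)$,
\begin{equation}\label{eq:onepoint}
 G_j:=2s_j\delta_j\,U_jP_j(\zeta_j)^{-1}U_j^*\longrightarrow G
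 \quad\text{in operator norm}.
\end{equation}
Let $b>0$ differ from the modulus of every eigenvalue of $T$. Then, for
large $j$, the spectrum of $\cA_j$ in the disc $|z-\zeta_j|<b\delta_j$ is
made up of one algebraically simple eigenvalue
$\zeta_j+i\delta_j(\mu+o(1))$ for each $\mu\in\spec T$ with $|\mu|<b$.
\end{proposition}

\begin{proof}
Write $\zeta=\zeta_j$, $\delta=\delta_j$ and $P=P_j(\zeta)$. The equation
$(\zeta-\cA_j)(u,v)=(f,g)$ is equivalent to
\[
 v=\zeta u-f,\qquad Pu=g+(\zeta+a)f .
\]
In particular $\zeta\in\rho(\cA_j)$. Use the automorphism
$J(u,v)=(u,u-v/\zeta)$ of $H^1\times L^2$. If $J(f,g)=(f,h)$, the equations
become $u-v/\zeta=f/\zeta$ and $Pu=(2\zeta+a)f-\zeta h$. Thus
\[
 K_j:=i\delta\,J(\cA_j-\zeta)^{-1}J^{-1}
 =-i\delta\begin{pmatrix}P^{-1}(2\zeta+a)&-\zeta P^{-1}\\
   1/\zeta&0\end{pmatrix}.
\]
This matrix maps $L^2\times L^2$ boundedly into $H^1\times L^2$. Generalized
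eigenvectors for nonzero eigenvalues lie in its range, so they are the same
on both spaces. We regard $K_j$ as an operator on $L^2(\T)^2$. Then
$z\mapsto i\delta/(z-\zeta)$ maps $\spec\cA_j$ onto the set of nonzero
eigenvalues of $K_j$, and preserves algebraic multiplicities.

The operator $\widetilde K_j=(U_j\oplus U_j)K_j(U_j\oplus U_j)^*$ on
$L^2(\R)^2$ is unitarily equivalent to $K_j\oplus0$. Since $a$ is bounded
and $-i\zeta_j/s_j\to1$, \eqref{eq:onepoint} gives
\[
 \widetilde K_j\longrightarrow
 K=\begin{pmatrix}G&-G/2\\0&0\end{pmatrix}\quad\text{in operator norm}.
\]
The compact operator $K$ has range in $L^2(\R)\times\{0\}$, where it acts as
$G$. Its nonzero eigenvalues are therefore the numbers $1/\mu$ with
$\mu\in\spec T$, and they are algebraically simple.

Surround the finitely many of them in $\{|\omega|>1/b\}$ by small disjoint
discs. On the rest of $\{|\omega|\ge1/b\}$ the resolvent of $K$ is bounded.
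By a Neumann series, the resolvents of $\widetilde K_j$ exist there for
large $j$ and converge uniformly. The Riesz projections for the discs then
converge in norm, so by \ref{F:proj} they eventually have rank one. The
discs may be taken arbitrarily small, and the proposition follows.
\end{proof}

\section{The logarithmic oscillator: proof of Theorem \ref{thm:model}}

Write $\log=\log_+-\log_-$ with $\log_\pm=\max(\pm\log,0)$. For an interval
$I$ put
\[
 N_I(u)^2=\int_I\bigl(|u'|^2+(1+\log_+|y|)|u|^2\bigr)\,dy .
\]

\begin{lemma}[Compactness]\label{lem:compact}
Let $I_k=(-d_k,d_k)$, where $d_k\in(0,\infty]$ and $d_k\to\infty$. If
$u_k\in H^1(I_k)$ and $N_{I_k}(u_k)$ is bounded, then a subsequence of the
$u_k$, extended by zero, converges locally uniformly and in $L^2(\R)$.
\end{lemma}

\begin{proof}
The embeddings $H^1(-d,d)\subset C[-d,d]$ are compact, so a diagonal
subsequence converges locally uniformly. For $d>1$ the tails satisfy
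$\int_{|y|>d}|u_k|^2\le C/\log d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $\cV=\{u\in H^1(\R):N_\R(u)<\infty\}$, the form domain of $H$, and let
$\cV^*$ be its antidual. By Lemma~\ref{lem:compact}, and because
$\log_-|y|\in L^2(\R)$, the maps $u\mapsto u$ and $u\mapsto(\log_-|y|)u$ are
compact from $\cV$ to $L^2(\R)$.

\emph{Step 1: the self-adjoint operator.} It follows that $H$ has compact
resolvent. The Wronskian of two eigenfunctions with the same eigenvalue is
constant and integrable, hence zero. So the eigenvalues are simple. The even
and odd parts of $H$ are the Neumann and Dirichlet operators on the
half-line. The Dirichlet form domain has codimension one in the Neumann form
domain, so min--max gives $E^N_m\le E^D_m\le E^N_{m+1}$ for their
eigenvalues. Simplicity makes both inequalities strict.

\emph{Step 2: dilation.} For $\theta$ in the strip $|\Im\theta|<\pi/2$,
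define holomorphic families of bounded maps $\cV\to\cV^*$ by
\[
 M_\theta=-e^{-2\theta}\partial_y^2+\log|y|+\theta,\qquad
 B_\theta=-e^{-2\theta}\partial_y^2+1+\log_+|y| .
\]
Both $e^\theta$ and $e^{-\theta}$ have positive real part. Hence
$e^\theta B_\theta$ is coercive, and $B_\theta$ is invertible by the
Lax--Milgram lemma. For $\lambda\in\C$,
\[
 M_\theta-\lambda=B_\theta\bigl(I+C(\theta)\bigr),\qquad
 C(\theta)=B_\theta^{-1}(\theta-\lambda-1-\log_-|y|),
\]
where $C(\theta)$ is compact on $\cV$ and holomorphic in $\theta$.

For real $t$, the dilation $D_tu(y)=e^{t/2}u(e^ty)$ is an automorphism of
$\cV$ and of $\cV^*$, and $D_tM_\theta D_t^{-1}=M_{\theta+t}$. So, for fixed
$\lambda$, the set of $\theta$ at which $M_\theta-\lambda$ is not invertible
is a union of horizontal lines. By \ref{F:fred} it is empty or the whole
strip. If $\lambda\notin\spec H$, then $M_0-\lambda$ is injective, hence
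invertible, and the set is empty.

Let $H_\theta$ be the restriction of $M_\theta$ to
$\{u\in\cV:M_\theta u\in L^2\}$, so that $H_0=H$. For
$\lambda\notin\spec H$, the restriction of $(M_\theta-\lambda)^{-1}$ to
$L^2$ is the resolvent of $H_\theta$. It is compact, and norm continuous in
$(\theta,\lambda)$. The Riesz projection of $H_\theta$ for a small circle
around $E_n$ is therefore continuous in $\theta$. It has rank one at
$\theta=0$, hence for all $\theta$ by \ref{F:proj}. Thus
$\spec H_\theta=\{E_n:n\ge0\}$, and each $E_n$ is algebraically simple.

\emph{Step 3: the domain.} The operator $\cL'=\frac\pi4+iH_{i\pi/4}$ acts as
$-\partial_y^2+i\log|y|$, so it is a restriction of $\cL$. It has compact
resolvent and the spectrum claimed for $\cL$. In particular $\cL'$ is onto,
so $\cL=\cL'$ once we know that $\cL$ is injective. Let $\cL u=0$. Then
$u''=i\log|y|\,u\in L^1_{\rm loc}$, and $(|u|^2)''=2|u'|^2\ge0$. A
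nonnegative convex function that is integrable on $\R$ vanishes, so $u=0$.
\end{proof}

\section{The cusp: proof of Theorem \ref{thm:ladder}}

Throughout this section $a$ satisfies \eqref{eq:cusp} and $j$ is large.

\subsection{The rescaled potential}

On $I_j=(-\pi/R_j,\pi/R_j)$ define
\[
 V_j(y)=s_jR_j^2\bigl(a(R_jy)-\ell_j^{-A}\bigr).
\]

\begin{lemma}[Confinement and convergence]\label{lem:potential}
We have $V_j\ge\log|y|-\|\eta\|_\infty$ almost everywhere on $I_j$, and
$V_j\to\log|y|$ in $L^2_{\rm loc}(\R)$.
\end{lemma}

\begin{proof}
Put $m_j(y)=\log|y|-\eta(R_jy)$. By \eqref{eq:cusp},
$\ell_j-m_j(y)=a(R_jy)^{-1/A}>0$. By \eqref{eq:scale},
\[
 V_j=\Phi_j(m_j),\qquad
 \Phi_j(m)=\frac{\ell_j}A\Bigl[\Bigl(1-\frac m{\ell_j}\Bigr)^{-A}-1\Bigr]
 \quad(m<\ell_j).
\]
The function $\Phi_j$ is increasing and convex, with $\Phi_j(0)=0$ and
$\Phi_j'(0)=1$. So $V_j\ge m_j$, which gives the lower bound. Also
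$\Phi_j(m)\to m$ locally uniformly and $m_j(y)\to\log|y|$, so
$V_j\to\log|y|$ almost everywhere. On $|y|\le d$ we have
$V_j\le\Phi_j(\log d+\|\eta\|_\infty)=O(1)$. Together with the lower bound,
this allows dominated convergence in $L^2(-d,d)$.
\end{proof}

\subsection{Convergence at one point}

Set
\[
 \kappa=\|\eta\|_\infty+10,\qquad c_j=is_j-\tfrac12\ell_j^{-A},\qquad
 \delta_j=\tfrac A2\ell_j^{-A-1}=\frac1{2s_jR_j^2},
\]
so that $\mathcal W_j(B)=c_j+i\delta_jB$. Let $\zeta_j$ be the point of the
upper half-plane with
\[
 |\zeta_j|=s_j,\qquad \Re\zeta_j=-\tfrac12\ell_j^{-A}+\kappa\delta_j .
\]
Then $\Im\zeta_j=s_j+O(1/s_j)$ and $1/s_j=2R_j^2\delta_j=o(\delta_j)$. Hence
\begin{equation}\label{eq:zeta}
 \zeta_j=c_j+\kappa\delta_j+o(\delta_j),\qquad
 \zeta_j/s_j=e^{i\alpha_j}\ \text{ with }\alpha_j\to\pi/2 .
\end{equation}
Since $s_j^2=\zeta_j\bar\zeta_j$, we have
$P_j(\zeta_j)=-\partial_x^2+\zeta_j(a+2\Re\zeta_j)$. In the variable
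$y=x/R_j$ this reads exactly
\begin{equation}\label{eq:rescaled}
 R_j^2P_j(\zeta_j)=-\partial_y^2+e^{i\alpha_j}(V_j+\kappa)=:T_j ,
\end{equation}
with periodic conditions on $I_j$. Let $U_jf(y)=R_j^{1/2}f(R_jy)$ on $I_j$,
extended by zero. The operator $G_j$ in \eqref{eq:onepoint} then restricts
a function to $I_j$, applies $T_j^{-1}$, and extends by zero.

\begin{proposition}[Norm convergence]\label{prop:convergence}
For large $j$ the operator $T_j$ is invertible, and
$G_j\to G:=(\cL+i\kappa)^{-1}$ in operator norm.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:model}, $G$ exists and is compact. For $u\in H^1(I_j)$,
\[
 \int\log_-|y|\,|u|^2\le2\max_{[-1,1]}|u|^2
 \le\|u\|^2+4\|u\|\|u'\|\le9\|u\|^2+\tfrac12\|u'\|^2 .
\]
Lemma~\ref{lem:potential} gives $V_j+\kappa\ge\log|y|+10$. So, for
$u\in\mathcal D(T_j)$ and large $j$,
\[
 \Re\bigl(e^{-i\alpha_j/2}\langle T_ju,u\rangle\bigr)
 =\cos\frac{\alpha_j}2\int_{I_j}\bigl(|u'|^2+(V_j+\kappa)|u|^2\bigr)
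 \ge\tfrac14N_{I_j}(u)^2 .
\]
Thus $T_j$, which has compact resolvent, is invertible, and
$N_{I_j}(G_jf)\le4\|f\|$.

Suppose that $\|(G_j-G)f_j\|\ge\eps>0$ for unit vectors $f_j$, along a
subsequence. By Lemma~\ref{lem:compact} we may assume that
$f_j\rightharpoonup f$ and that $u_j=G_jf_j\to u$ in $L^2(\R)$. By
Lemma~\ref{lem:potential}, $V_ju_j\to\log|y|\,u$ in $L^1_{\rm loc}$. Passing
to the limit in $T_ju_j=f_j$ gives
\[
 -u''+i(\log|y|+\kappa)u=f\quad\text{in }\mathcal D'(\R).
\]
Hence $u\in\mathcal D(\cL)$ and $u=Gf$. But $Gf_j\to Gf$ as well, since $G$
is compact. This is a contradiction.
\end{proof}

\subsection{Eigenvalues and decay}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
\emph{Part (a).} By Theorem~\ref{thm:model} and
Proposition~\ref{prop:convergence}, we may apply
Proposition~\ref{prop:transfer} with $T=\cL+i\kappa$. Choose
$b>\kappa+\max_{\beta\in B}|\beta|$ different from all $|\nu_n+i\kappa|$. By
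\eqref{eq:zeta}, the disc $|z-\zeta_j|<b\delta_j$ contains $\mathcal W_j(B)$
for large $j$. The spectrum of $\cA_j$ in this disc is made up of the
algebraically simple eigenvalues
\[
 z_j^{(n)}=\zeta_j+i\delta_j\bigl(\nu_n+i\kappa+o(1)\bigr)
          =c_j+i\delta_j\bigl(\nu_n+o(1)\bigr),
 \qquad|\nu_n+i\kappa|<b .
\]
This is \eqref{eq:ladder}. No $\nu_n$ lies on $\partial B$, so for large $j$
we have $z_j^{(n)}\in\mathcal W_j(B)$ exactly when $\nu_n\in B$.

\emph{Part (b): multiplicities and the axis.} A generalized eigenspace of
$\cA$ is finite-dimensional and invariant under the projections onto the
blocks. It is therefore the direct sum of the corresponding generalized
eigenspaces of the $\cA_j$. If $\cA U=isU$ with $s\in\R$ and $U=([u],v)$,
then $\int a|v|^2=0$ by \eqref{eq:diss}. Since $a>0$ almost everywhere,
$v=0$. Then $\Delta_Xu=0$, so $U=0$. Thus $i\R\subset\rho(\cA)$.

\emph{The upper decay bound.} At least half of any arc of radius $r\le1$
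lies in $\{|x|\ge r/2\}$. By \eqref{eq:cusp},
$\Theta_a(r)\ge\frac12(\log(2e/r)+\|\eta\|_\infty)^{-A}$.
Proposition~\ref{prop:upper} and continuity of the resolvent on $[-i,i]$
give $M(S)\le C(\log(e+S))^A$ in \ref{F:BD}. Hence
$M_{\log}(S)\le C(\log(e+S))^{A+1}$, and \ref{F:BD} gives the upper bound for
large $t$. Enlarging $C$ covers all $t\ge1$.

\emph{The lower decay bound.} By part (a), for large $j$ the eigenvalue
$z_j=z_j^{(0)}$ satisfies $|z_j|\le2s_j$ and
$-\Re z_j\le C(\log s_j)^{-A}$. Fix a large $S_0$. Given $t\ge1$, put
$\tau=t^{1/(A+1)}$ and choose $s_j\in[S_0e^\tau,4S_0e^\tau]$. Testing on an
eigenvector for $z_j$ gives
\[
 \|e^{t\cA}\cA^{-1}\|\ge\frac{e^{t\Re z_j}}{|z_j|}
 \ge\frac{e^{-Ct\tau^{-A}}}{8S_0e^\tau}
 =\frac{e^{-(C+1)\tau}}{8S_0}.\qedhere
\]
\end{proof}

\section{Conclusion}

At frequency $s$, the mass at radius about $s^{-1}$ bounds the resolvent
from above, and the mass at radius $s^{-1/3}$ bounds the resonant block from
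below. A critical gauge takes comparable values at these two scales, which
is the content of Theorem~\ref{thm:mass}. For the cusp, the identity
\eqref{eq:rescaled} reduces the wave problem to one coercive scalar
equation. The location, number and simplicity of the eigenvalues in
Theorem~\ref{thm:ladder} all follow from the convergence of its solution
operator.

\end{document}
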